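# Uniform accuracy of implicit–explicit multistep methods for nonlinear hyperbolic relaxation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit–explicit BDF methods are observed to keep their full order for hyperbolic and kinetic equations with stiff relaxation, whatever the size of the relaxation time $\varepsilon$. This has been proved for linear systems, up to order four, under a parabolic step size restriction. We prove it for smooth solutions of quasilinear systems in any space dimension, and of the nonlinear BGK equation with bounded velocities. The result covers the BDF methods of orders one to six, the weighted and shifted seven-step BDF method, and a general class of multistep methods. For orders three, four and seven the time step may be proportional to the mesh size; for the other orders we find the sharp exponent in the step size restriction. The proof is by the energy technique. It uses multipliers that are positive against both characteristic polynomials of the implicit method and match the phase of the explicit one.

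## 1. Introduction

Let $T>0$, $0<\varepsilon\le1$, let $\Omega$ be the $d$-dimensional torus, and let $\mathcal U=\mathcal U_1\oplus\mathcal U_2$ be a real Hilbert space with norm $|\cdot|$. We consider solutions $U=(u,v):[0,T]\times\Omega\to\mathcal U$ of the relaxation system
$$
\partial_tU+\sum_{j=1}^d\partial_jF_j(U)=\frac1\varepsilon Q(U),\qquad Q=(0,g),\quad g(u,v)=-S(u,v)\big(v-m(u)\big).\tag{1.1}
$$
The states $\bar U:=(u,m(u))$ are the equilibria. Fix integers $p,q\ge1$, the orders in space and time. The functions $F_j,S,m$ and a symmetrizer $A_0$ are given on a bounded open set $\mathcal O\subset\mathcal U$. They are bounded there, together with their derivatives up to order $\max(p,q)+2$. We assume the following.

**(H1)** The operators $A_0(U)$ and $A_0(U)F_j'(U)$ are selfadjoint, and $A_0(U)\ge c>0$ on $\mathcal O$.

**(H2)** There is an angle $\vartheta\in[0,\pi/2)$ such that, for every equilibrium $\bar U\in\mathcal O$ and every $Y=(Y_1,Y_2)$ in the complexification of $\mathcal U$, the number $z=-(A_0(\bar U)Q'(\bar U)Y,Y)$ satisfies
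$$
\operatorname{Re}z\ge c\,|Y_2-m'(u)Y_1|^2,\qquad|\operatorname{Im}z|\le\tan\vartheta\,\operatorname{Re}z .
$$

**(H3)** With $M$ independent of $\varepsilon$, the solution has norm at most $M$ in $C^{\max(p,q)+1}([0,T]\times\Omega)$ and satisfies $|v-m(u)|\le M\varepsilon$. The $1/M$-neighborhood of the segment joining $U(t,x)$ and $\bar U(t,x)$ lies in $\mathcal O$.

In finite dimensions, (H1) and (H2) express Yong's structural stability condition [17]. We have $\vartheta=0$ when $A_0Q'$ is symmetric at equilibrium, as in the examples of Section 6. Condition (H3) excludes shocks and initial layers. It is the nonlinear counterpart of the assumption of well-prepared data in [10, 13]. If $S^{-1}$ is bounded, the bound on $v-m(u)$ follows from the bound on the derivatives and (1.1).

Let $\tau=T/N$ and $t_n=n\tau$. A Laurent polynomial $P(\zeta)=\sum_iP_i\zeta^i$ acts on sequences by $PV^n:=\sum_iP_iV^{n-i}$. An implicit–explicit $k$-step method of order $q$ consists of real polynomials $\alpha,\beta,\gamma$ of degree at most $k$ with $\beta(1)=1$, $\gamma(0)=0$, and
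$$
\alpha(e^{-x})=x\beta(e^{-x})+O(x^{q+1}),\qquad\gamma(e^{-x})=\beta(e^{-x})+O(x^q),\qquad x\to0 .\tag{1.2}
$$
We require the following stability property of the implicit part.

**(S)** The polynomial $\beta$ has no zeros in $|\zeta|\le1$, and $\alpha$ has none there except $\zeta=1$. For $z\neq0$ with $|\arg z|\le\vartheta$, the polynomial $\alpha+z\beta$ has no zeros in $|\zeta|\le1$.

With $\delta:=1-\zeta$, the implicit–explicit BDF methods are
$$
\alpha=\sum_{j=1}^q\frac{\delta^j}j,\qquad\beta=1,\qquad\gamma=1-\delta^q,\qquad q=1,\dots,6.\tag{1.3}
$$
The weighted and shifted seven-step method (WSBDF7) of [1], with weight $3$ and completed by extrapolation, is
$$
\alpha=\sum_{j=1}^7\frac{\delta^j}j+2\sum_{j=2}^7\frac{\delta^j}{j-1},\qquad\beta=1+2\delta,\qquad\gamma=\beta-3\delta^7 .\tag{1.4}
$$

In space we use a uniform grid of width $h\le1$. Grid functions carry the norm $\|V\|^2=h^d\sum_x|V(x)|^2$ and the maximum norm $|V|_\infty\le h^{-d/2}\|V\|$. Let $D_1,\dots,D_d$ be skew-adjoint difference operators, and let $\mathcal A$ be a selfadjoint nonnegative numerical viscosity, possibly zero. Each of them has the form $V\mapsto h^{-1}\sum_{l\in\mathbb Z^d}c_lV(\cdot+lh)$, with real $c_l$ independent of $h$ and $\sum_l(1+|l|)|c_l|<\infty$. We assume
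$$
|D_jf-\partial_jf|_\infty+|\mathcal Af|_\infty\le Ch^p\|f\|_{C^{p+1}} .
$$
This includes central differences, linear upwind-biased schemes with Lax–Friedrichs splitting, and Fourier collocation with a smooth filter.

Given starting values $U^0,\dots,U^{k-1}$, we define $U^n$ by
$$
\alpha U^n+\tau\gamma\Big(\sum_{j=1}^dD_jF_j(U)+\mathcal AU\Big)^n=\frac\tau\varepsilon\,\beta Q(U)^n,\qquad n=k,\dots,N.\tag{1.5}
$$
Only the pointwise relaxation term is implicit.

The admissible step size is determined by one coefficient. Put $r:=\lfloor q/2\rfloor+1$. The real part of $(\alpha/\gamma)(e^{-i\theta})$ is even in $\theta$, so (1.2) gives
$$
\operatorname{Re}\frac\alpha\gamma(e^{-i\theta})=a\,\theta^{2r}+O(\theta^{2r+2})\tag{1.6}
$$
for some real $a$. We set $\kappa:=1$ if $a>0$, and $\kappa:=2r/(2r-1)$ otherwise.

**Theorem 1.1 (Uniform error estimate).** *Assume (H1)–(H3) and (S), and let*
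$$
\mathcal E:=\max_{0\le i<k}\|U^i-U(t_i)\|+\tau^q+h^p .
$$
*There are positive constants $h_0,c_0,c_1,C$ such that, if*
$$
h\le h_0,\qquad\tau\le c_0h^\kappa,\qquad\mathcal E\le c_1h^{1+d/2},\tag{1.7}
$$
*then (1.5) has a solution with*
$$
\max_{0\le n\le N}\|U^n-U(t_n)\|\le C\mathcal E .\tag{1.8}
$$
*At each step, $U^n$ is the only solution within a fixed distance of $U(t_n)$ in the maximum norm. All constants are independent of $\varepsilon,\tau,h$ and of the dimension of $\mathcal U$.*

**Corollary 1.1 (BDF and WSBDF7 methods).** *Assume (H1)–(H3), $d\le3$ and $p\ge3$. Consider method (1.3) with $2\le q\le6$, or method (1.4), and let $\vartheta$ and $\kappa$ be as in Table 2.1. If the starting errors are $O(\tau^q+h^p)$, $\tau\le c_0h^\kappa$, and $h$ is small, then the error is $O(\tau^q+h^p)$, uniformly in $\varepsilon\in(0,1]$.*

Schemes whose accuracy is insensitive to $\varepsilon$ have been sought at least since the work of Caflisch, Jin and Russo [4]. Implicit–explicit multistep methods for kinetic equations were studied by Dimarco and Pareschi [7]. The regimes $\varepsilon\approx1$ and $\varepsilon\to0$ are well understood, but interpolating between them, as in [8], loses order. The difficulty lies in the intermediate range, for instance $\varepsilon\approx\tau$.

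The closest result is due to Hu and Shu [10]. They proved uniform accuracy of (1.3) for a linear model system, for $q\le4$, with a Fourier–Galerkin discretization and $\tau\le Ch^2$. For nonlinear hyperbolic and kinetic equations they gave numerical evidence and left the proof open. Ma, Huang and Yong [13] extended the theorem to general linear relaxation systems, for the same orders. Runge–Kutta methods of order up to three are treated in [11], again for a linear system. Theorem 1.1 settles the nonlinear problem in the smooth periodic setting. To our knowledge, the orders $q\ge5$ and the exponents $\kappa<2$ are new even for linear systems.

The multiplier technique goes back to Nevanlinna and Odeh [15] and rests on Dahlquist's G-stability theory [5]. It was extended to the six-step BDF method in [3]; see [2, 16] for recent applications. Our starting point is the notion of multiplier introduced by Akrivis, Chen and Yu [1] for parabolic equations. They require one polynomial $\mu$ to be positive against $\alpha$ and against $\beta$. In (1.5), this gives a sign to the time derivative and to the relaxation term separately, so that the ratio $\tau/\varepsilon$ drops out of the estimate.

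A hyperbolic problem has no diffusion to absorb the explicit term. Hu and Shu absorb it in the dissipation of the time stepping, using multipliers that they found for $q\le4$. We follow this idea, but allow $\mu$ to have arbitrary degree and require its phase to agree with that of $\gamma$ to high order at $\zeta=1$. The nonlinearity is handled by measuring the error in variables in which the equilibrium manifold is flat.

The paper is organized as follows. Section 2 determines the step size restrictions and shows that they are sharp. Multipliers are defined and constructed in Section 3. Section 4 contains the stability estimate, and Section 5 the proof of Theorem 1.1. Examples are given in Section 6.

## 2. Step size restrictions

The BDF methods satisfy (S) whenever $\vartheta$ is smaller than their stability angle; see [9, Section V.2].

For WSBDF7 we use Propositions 4.1 and 4.2 of [1] and their proofs. In our notation, they provide a polynomial $\mu_0$ without zeros in $|\zeta|\le1$ such that $\operatorname{Re}(\beta/\mu_0)>0$ on this disk, and $\operatorname{Re}(\alpha/\mu_0)>0$ there except at $\zeta=1$. Hence (S) holds with $\vartheta=0$.

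To compute $a$, let $\zeta=e^{-x}$, so that $x=\sum_{j\ge1}\delta^j/j$ and $\delta=x-x^2/2+O(x^3)$. For (1.3), we have $\alpha/\gamma=e^x-1$ if $q=1$, and
$$
\frac\alpha\gamma=x+\frac q{q+1}x^{q+1}-\frac{q(q+1)}{2(q+2)}x^{q+2}+O(x^{q+3}),\qquad q\ge2 .
$$
For (1.4), $\alpha=\beta x-\frac{23}{56}x^8+O(x^9)$, whence $\alpha/\gamma=x+\frac{145}{56}x^8+O(x^9)$. Setting $x=i\theta$ gives the following values.

**Table 2.1.** Admissible angles and step size exponents.

| | BDF1 | BDF2 | BDF3 | BDF4 | BDF5 | BDF6 | WSBDF7 |
|---|---|---|---|---|---|---|---|
| $\vartheta$ | $<90^\circ$ | $<90^\circ$ | $\le86^\circ$ | $\le73^\circ$ | $\le51^\circ$ | $\le17^\circ$ | $0$ |
| $a$ | $-1/2$ | $-3/4$ | $3/4$ | $5/3$ | $-5/6$ | $-21/8$ | $145/56$ |
| $\kappa$ | $2$ | $4/3$ | $1$ | $1$ | $6/5$ | $8/7$ | $1$ |

For $q\ge2$ we have $q\kappa\ge8/3>5/2$. Under the assumptions of Corollary 1.1, the last condition in (1.7) therefore holds for small $h$, and the corollary follows from Theorem 1.1.

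**Remark 2.1 (Sharpness).** The exponents in the table cannot be lowered. Consider $u_t+u_x=0$, $v_t=-v/\varepsilon$, with $\mathcal A=0$. On Fourier modes, $\tau D_1$ acts as multiplication by $i\omega$, with real values $\omega$ of size up to a multiple of $\tau/h$. The $u$-component of (1.5) has the solution $e^{xn}$ whenever $(\alpha/\gamma)(e^{-x})=-i\omega$.

For small $\omega$, inversion of the power series gives a root with $\operatorname{Re}x=-a\omega^{2r}(1+o(1))$. If $a<0$, starting errors are amplified by $\exp\big(|a|\omega^{2r}(1+o(1))T/\tau\big)$. Bounded amplification thus requires $\tau^{2r-1}\le Ch^{2r}$. For any $a$, a zero of $\alpha+i\omega\gamma$ tends to $0$ as $\omega\to\infty$, so $\tau\le Ch$ is necessary. Exponents of the form $2r/(2r-1)$ are known from explicit schemes for pure transport; see [6].

## 3. Multipliers for implicit–explicit methods

Let $\mathscr K$ be the unit circle. We put $s:=2r$ if $a>0$, and $s:=2r-1$ otherwise.

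**Definition 3.1 (Multipliers).** A real polynomial $\mu$ without zeros in $|\zeta|\le1$ is a *multiplier* of $(\alpha,\beta,\gamma)$ if, for some $c,C>0$ and all $\zeta\in\mathscr K$,
$$
\operatorname{Re}(\alpha\bar\mu)\ge c\,|1-\zeta|^{2r},\tag{M1}
$$
$$
\operatorname{Re}(z\beta\bar\mu)\ge c\,|z|\quad\text{whenever }|\arg z|\le\vartheta,\tag{M2}
$$
$$
|\operatorname{Im}(\gamma\bar\mu)|\le C\,|1-\zeta|^s .\tag{M3}
$$

Conditions (M1) and (M2) are versions of the two positivity conditions in [1, Definition 3.1]. Condition (M3) is tailored to the transport term. That term is skew-adjoint to leading order, so only the imaginary part of $\gamma\bar\mu$ enters the energy balance.

**Proposition 3.1 (Existence of multipliers).** *Every method satisfying (1.2) and (S) has a multiplier.*

*Proof.* In the spirit of [15], we first prescribe the phase of $\mu/\beta$. All polynomials are evaluated at $\zeta=e^{-i\theta}$.

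By (S), the principal argument $\psi(\theta)$ of $\alpha/\beta$ is smooth on $(0,2\pi)$. It satisfies $|\psi|<\pi-\vartheta$ and $\psi(2\pi-\theta)=-\psi(\theta)$. We seek a smooth, odd, $2\pi$-periodic function $\varphi$ with
$$
|\varphi|<\frac\pi2-\vartheta,\qquad|\psi-\varphi|<\frac\pi2\qquad\text{on }(0,\pi].\tag{3.1}
$$
The function $\varphi_1:=\psi\,(\pi/2-\vartheta)/(\pi-\vartheta)$ satisfies (3.1), but has a jump at $\theta=0$.

Near $\theta=0$, the functions $\psi_0:=\arg\big(\alpha/(i\theta\beta)\big)$ and $\chi:=\arg(\gamma/\beta)$ are odd and analytic, and $\psi=\pi/2+\psi_0$ for $\theta>0$. Since $\operatorname{Re}(\alpha/\gamma)=|\alpha/\gamma|\sin(\chi-\psi_0)$ for $\theta>0$, relation (1.6) gives
$$
\chi-\psi_0=a\theta^{2r-1}+O(\theta^{2r}).
$$
Let $\varphi_0:=\chi$ if $a>0$, and $\varphi_0:=\chi+(1-a)\theta^{2r-1}$ otherwise. In both cases,
$$
\varphi_0-\psi_0=a'\theta^{2r-1}+O(\theta^{2r}),\qquad a'>0.\tag{3.2}
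$$
Thus $\varphi_0$ satisfies (3.1) for small $\theta>0$. The constraints (3.1) are convex in $\varphi$. Joining $\varphi_0$ and $\varphi_1$ with an even cutoff function, we obtain the desired $\varphi$, with $\varphi=\varphi_0$ near $0$.

Write $\varphi=\sum_{j\ge1}b_j\sin j\theta$, and put
$$
\mu_\star(\zeta):=\beta(\zeta)\exp\Big(-\sum_{j\ge1}b_j\zeta^j\Big).
$$
This function is holomorphic in the unit disk, smooth and without zeros on its closure, and has real Taylor coefficients. On $\mathscr K$, the argument of $\mu_\star/\beta$ is $\varphi$. Therefore
$$
\operatorname{Re}(\alpha\bar\mu_\star)=|\alpha\mu_\star|\cos(\psi-\varphi),\qquad\arg(\beta\bar\mu_\star)=-\varphi,
$$
and, near $\theta=0$, $\operatorname{Im}(\gamma\bar\mu_\star)=|\gamma\mu_\star|\sin(\chi-\varphi_0)$. By (3.1), (3.2) and the choice of $\varphi_0$, the function $\mu_\star$ satisfies (M1)–(M3).

Taylor's formula at $\zeta=1$ gives $\mu_\star=P+(1-\zeta)^{2r}G$. Here $P$ is a real polynomial, and $G$ is holomorphic in the disk, continuous on its closure, and real on the real axis. We approximate $G$ uniformly by real polynomials. For any $\eta>0$, this yields a real polynomial $\mu$ with $|\mu-\mu_\star|\le\eta|1-\zeta|^{2r}$ on the closed disk. If $\eta$ is small, $\mu$ has no zeros there and satisfies (M1)–(M3). ∎

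## 4. Stability

Let $\mathcal H=\mathcal H_1\oplus\mathcal H_2$ be a real Hilbert space with norm $\|\cdot\|$. Consider skew-adjoint operators $L^n$ and a selfadjoint operator $\mathcal A\ge0$ on $\mathcal H$, and operators $B^n$ on $\mathcal H_2$. We assume that, for some $\Lambda\geq1$,
$$
\|L^n\|+\|\mathcal A\|\le\frac\Lambda h,\quad\|L^n-L^{n-1}\|\le\frac{\Lambda\tau}h,\quad\|B^n\|\le\Lambda,\quad\|B^n-B^{n-1}\|\le\Lambda\tau,\tag{4.1}
$$
and that, for all $y\ne0$ in the complexification of $\mathcal H_2$,
$$
\operatorname{Re}(B^ny,y)\ge\Lambda^{-1}\|y\|^2,\qquad|\arg(B^ny,y)|\le\vartheta.\tag{4.2}
$$

**Theorem 4.1 (Stability).** *Let the method satisfy (1.2) and (S). There are constants $c_0,\eta,C>0$, depending only on the method, $\vartheta$, $\Lambda$ and $T$, with the following property. Let $h\le1$, $\tau\le c_0h^\kappa$, $\ell\le N$ and $\lambda\ge0$. Suppose that $X^n=(X_1^n,X_2^n)$ vanishes for $n<k$ and that, for $n=k,\dots,\ell$,*
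$$
\alpha X^n+\tau(L^n+\mathcal A)\gamma X^n+\lambda\big(0,B^n\beta X_2^n+\Delta^n\big)=f^n,\qquad\|\Delta^n\|\le\eta\sum_{i=0}^k\|X_2^{n-i}\|.\tag{4.3}
$$
*Then*
$$
\max_{n\le\ell}\|X^n\|\le C\sum_{n=k}^\ell\|f^n\|.\tag{4.4}
$$

*Proof.* Let $\mu$ be a multiplier, and put $\nu:=\tau/h\le c_0$. We extend $X$ to $n>\ell$ by the recursion $\mu X^n=0$. The extension decays exponentially, since $\mu$ has no zeros in the closed unit disk. We extend $L^n$ and $B^n$ as constants for $n<k$ and for $n>\ell$.

We test (4.3) by $\mu X^n$ and sum over $n=k,\dots,\ell$. As $\mu X^n$ vanishes for all other $n$, the sums may be taken over $\mathbb Z$. We write
$$
[V]^2:=\sum_{n\in\mathbb Z}\|V^n\|^2,\qquad\mathcal D:=[\delta^rX].
$$
For a fixed bounded operator $B$ and $\hat V(\zeta):=\sum_nV^n\zeta^n$, Parseval's identity reads
$$
\sum_n(BP_1V^n,P_2V^n)=\frac1{2\pi}\int_{\mathscr K}\operatorname{Re}\big\{P_1\bar P_2\,(B\hat V,\hat V)\big\}\,|d\zeta|.\tag{4.5}
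$$

*The time derivative.* By (M1) and (4.5),
$$
\sum_n(\alpha X^n,\mu X^n)\ge c\,\mathcal D^2.\tag{4.6}
$$
The quantity $\mathcal D$ also controls the final value. Since $\mu(1)\ne0$, there are polynomials $P_1,P_2$ with $\zeta^r=P_1\mu+P_2\delta^r$ and $\deg P_1<r$. Apply this identity to $X$ at the index $n+r$, where $n\ge\ell$. The first term involves $\mu X^i$ only for $i>\ell$, and so it vanishes. Hence $X^n=P_2\delta^rX^{n+r}$, and
$$
\sum_{n\ge\ell}\|X^n\|^2\le C\mathcal D^2.\tag{4.7}
$$

*The relaxation term.* For a fixed index $i$, (M2), (4.2) and (4.5) give
$$
\sum_n(B^i\beta V^n,\mu V^n)\ge c\,[V]^2 .
$$
We localize in time. For an integer $n_0\geq1$ and $l\in\mathbb Z$, let $\chi_l(n):=\cos\big(\pi(n-ln_0)/(2n_0)\big)$ if $|n-ln_0|\le n_0$, and $\chi_l(n):=0$ otherwise. Then $\sum_l\chi_l^2=1$, and $\sum_l\chi_l(n-i)\chi_l(n-j)=1+O(n_0^{-2})$ for bounded $i,j$. Consequently,
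$$
\sum_n(B^n\beta X_2^n,\mu X_2^n)=\sum_l\sum_n\big(B^n\beta(\chi_lX_2)^n,\mu(\chi_lX_2)^n\big)+O(n_0^{-2})[X_2]^2 .
$$
Replacing $B^n$ by $B^{ln_0}$ in the $l$-th sum causes a total error $O(n_0\tau)[X_2]^2$. We choose first $n_0$ large, and then $c_0$ and $\eta$ small. Since $\tau\le c_0$, we obtain
$$
\sum_{n=k}^\ell(B^n\beta X_2^n+\Delta^n,\mu X_2^n)\ge\big(c-Cn_0^{-2}-Cn_0\tau-C\eta\big)[X_2]^2\ge0.\tag{4.8}
$$
This is the only term that carries the factor $\lambda$.

*The numerical viscosity.* By (M2), $\mu(1)>0$. Hence $\operatorname{Re}(\gamma\bar\mu)$ is positive near $\zeta=1$, and $\operatorname{Re}(\gamma\bar\mu)\ge-C|1-\zeta|^{2r}$ on $\mathscr K$. By (4.5),
$$
\tau\sum_n(\mathcal A\gamma X^n,\mu X^n)\ge-C\nu\mathcal D^2.\tag{4.9}
$$

*The transport term.* For a real Laurent polynomial $P$, let $P^\sharp(\zeta):=P(1/\zeta)$ and $I(P):=\sum_n(L^nPX^n,X^n)$. Shifting the summation index and using (4.1), we find
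$$
\sum_n(L^nP_1X^n,P_2X^n)=I(P_1P_2^\sharp)+O(\nu)[X]^2.\tag{4.10}
$$
By skew-adjointness and (4.10), $I(P)=-I(P^\sharp)+O(\nu)[X]^2$. Thus $P$ may be replaced by $(P-P^\sharp)/2$ in $I(P)$, with an error of the same size.

For $P=\gamma\mu^\sharp$, the polynomial $(P-P^\sharp)/2$ equals $i\operatorname{Im}(\gamma\bar\mu)$ on $\mathscr K$. By (M3), it can be written as $P_3\,\delta^r(\delta^{s-r})^\sharp$ with a real Laurent polynomial $P_3$. A second application of (4.10) gives
$$
\tau\Big|\sum_n(L^n\gamma X^n,\mu X^n)\Big|\le C\nu\,\mathcal D\,[\delta^{s-r}X]+C\tau\nu[X]^2.\tag{4.11}
$$

If $a>0$, then $s-r=r$, and the first term on the right is $C\nu\mathcal D^2$.

If $a\le0$, then $s-r=r-1$. Parseval's identity and Hölder's inequality yield $[\delta^{r-1}X]\le\mathcal D^{1-1/r}[X]^{1/r}$. By Young's inequality, the first term is then at most $\frac c4\mathcal D^2+C\nu^{2r}[X]^2$, with the constant $c$ of (4.6). In this case the step size restriction gives $\nu^{2r}\le c_0^{2r-1}\tau$.

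*Conclusion.* Combining (4.6), (4.8), (4.9) and (4.11), we have, for small $c_0$,
$$
\mathcal D^2\le C\tau[X]^2+C\max_{n\le\ell}\|X^n\|\sum_{n=k}^\ell\|f^n\| .
$$
By (4.7), $[X]^2\le\sum_{n<\ell}\|X^n\|^2+C\mathcal D^2$. We absorb the term $C\tau\mathcal D^2$ and use (4.7) once more, to get
$$
\|X^\ell\|^2\le C\tau\sum_{n<\ell}\|X^n\|^2+C\max_{n\le\ell}\|X^n\|\sum_{n=k}^\ell\|f^n\| .
$$
The same inequality holds with any smaller index in place of $\ell$. The discrete Gronwall inequality now gives (4.4). ∎

## 5. Error estimates

Subscripts denote the exact solution on the grid: $U_n=(u_n,v_n):=U(t_n)$, $\bar U_n:=(u_n,m(u_n))$ and $w_n:=v_n-m(u_n)=O(\varepsilon)$. For the numerical solution $U^n=(u^n,v^n)$, we put
$$
E^n:=U^n-U_n,\qquad e^n:=u^n-u_n,\qquad y^n:=v^n-m(u^n)-w_n .
$$
Throughout, $\lambda:=\tau/\varepsilon$, $\tau\le h$, and $h$ is small. The constants in $O(\cdot)$ are independent of $\varepsilon,\tau,h,n$ and $x$.

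The form of the difference operators implies that their norms are $O(1/h)$, with respect to both $\|\cdot\|$ and $|\cdot|_\infty$. It also implies that their commutators with multiplication by a Lipschitz function are $O(1)$ with respect to $\|\cdot\|$.

By (S), we can fix $\rho\in(0,1)$ such that $\beta$ and $\tilde\alpha:=\alpha/\delta$ have no zeros in $|\zeta|\le1/\rho$. Since $\beta(1)=\tilde\alpha(1)=1$, the coefficients $\alpha_0$ and $\beta_0$ are positive.

### 5.1. Symmetrization

The map $(u,v)\mapsto(u,v-m(u))$ has the derivative
$$
J(U)=\begin{pmatrix}I&0\\-m'(u)&I\end{pmatrix}.
$$
We factor $H:=J^{-*}A_0J^{-1}$ as $H=R^*R$, with
$$
R=\begin{pmatrix}R_{11}&R_{12}\\0&R_{22}\end{pmatrix},\quad R_{11}=H_{11}^{1/2},\quad R_{12}=R_{11}^{-1}H_{12},\quad R_{22}=(H_{22}-R_{12}^*R_{12})^{1/2}.
$$
By (H1), $R$, $R^{-1}$ and their first derivatives are bounded on $\mathcal O$.

**Lemma 5.1 (Structure at equilibrium).** *At every equilibrium in $\mathcal O$, $R_{12}=0$, and $B:=R_{22}SR_{22}^{-1}$ satisfies (4.2) with a uniform constant.*

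*Proof.* Let $W=JY$. At equilibrium, $Q'Y=(0,-SW_2)$, and $J$ leaves this vector unchanged. The number $z$ in (H2) is therefore
$$
z=(H_{12}SW_2,W_1)+(H_{22}SW_2,W_2).
$$
Its real part is nonnegative for all $W_1$, so $H_{12}S=0$. By (H2), $H_{22}S$ is coercive. Hence $S$ is invertible, and $H_{12}=0$. It follows that $R_{12}=0$, $H_{22}=R_{22}^2$, and $z=(BR_{22}W_2,R_{22}W_2)$. ∎

We write $\bar R_n:=R_{22}(\bar U_n)$ and $B^n:=\bar R_nS(\bar U_n)\bar R_n^{-1}$. By (H3) and Lemma 5.1,
$$
R_{12}(U_n)=O(\varepsilon),\qquad R_{22}(U_n)=\bar R_n+O(\varepsilon),\qquad S(U_n)=S(\bar U_n)+O(\varepsilon).\tag{5.1}
$$

### 5.2. Consistency and solvability

Insert the exact solution into (1.5), divide by $\tau$, and eliminate $Q/\varepsilon$ by means of (1.1). The defect is
$$
\mathsf d^n=\Big(\frac1\tau\alpha U-\beta\partial_tU\Big)_n+(\gamma-\beta)\sum_j\partial_jF_j(U)_n+\gamma\Big(\sum_j(D_j-\partial_j)F_j(U)+\mathcal AU\Big)_n .
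$$
It contains no negative power of $\varepsilon$. By (1.2) and (H3), $|\mathsf d^n|_\infty\le C(\tau^q+h^p)$.

With $\sigma^n:=g(U^n)-g(U_n)$ and $G_j^n:=F_j(U^n)-F_j(U_n)$, the scheme is equivalent to
$$
\alpha E^n+\tau\gamma\Big(\sum_jD_jG_j+\mathcal AE\Big)^n-\lambda(0,\beta\sigma^n)=-\tau\mathsf d^n,\qquad n\ge k.\tag{5.2}
$$

**Lemma 5.2 (Solvability).** *Let $k\le n\le N$, and suppose that $|E^i|_\infty\le h$ for $i<n$. Then step $n$ of (1.5) has a solution with $|E^n|_\infty\le C_1h$, and no other solution within a fixed distance of $U_n$.*

*Proof.* The first component of (5.2) determines $e^n$ explicitly, and $e^n=O(h)$. At each grid point we take $y=y^n$ as the remaining unknown. The second component of $E^n$ is $y+m(u^n)-m(u_n)$. The second component of (5.2) thus reads
$$
\alpha_0y-\lambda\beta_0\sigma(y)=b,\qquad|b|\le C(1+\lambda)h,
$$
where $b$ does not depend on $y$ and $\sigma(y):=g(u^n,m(u^n)+w_n+y)-g(U_n)$. We have $\sigma(0)=O(h)$ and $\sigma'(y)=-S(\bar U_n)+O(\varepsilon+h+|y|)$.

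By Lemma 5.1, the operator $\mathcal T:=\alpha_0+\lambda\beta_0S(\bar U_n)$ has an inverse of norm $O\big((1+\lambda)^{-1}\big)$. Consider the map
$$
y\mapsto y-\mathcal T^{-1}\big(\alpha_0y-\lambda\beta_0\sigma(y)-b\big).
$$
Its value at $0$ is $O(h)$. Since $\lambda\varepsilon=\tau$, its derivative is $O(\tau+h+|y|)$. It is therefore a contraction of a ball of small fixed radius into itself, and its fixed point is $O(h)$. ∎

### 5.3. The error equation

We measure the error by
$$
Z^n=(Z_1^n,Z_2^n):=R(U_n)(e^n,y^n).
$$
Note that $Z_2^n=R_{22}(U_n)y^n$, and that $y^n$ depends nonlinearly on $E^n$. With the linearization of $y^n$ in its place, the stiff term would leave a remainder of size $|e^n|^2/\varepsilon$.

**Lemma 5.3 (Error equation).** *Suppose that $U^0,\dots,U^\ell$ satisfy (1.5) and that $|E^n|_\infty\le C_1h$ for $n\le\ell$. Put $\tau_n:=\tau+\rho^nh$. Then $|Z^n|$ and $|E^n|$ are uniformly comparable, and for $k\le n\le\ell$,*
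$$
\alpha Z^n+\tau(L^n+\mathcal A)\gamma Z^n+\lambda\big(0,\bar R_n\beta(KZ_2)^n\big)=f^n,\tag{5.3}
$$
$$
\|f^n\|\le C\tau_n\sum_{i=0}^k\|Z^{n-i}\|+C\tau(\tau^q+h^p).\tag{5.4}
$$
*The operators $L^n$ are skew-adjoint. Conditions (4.1) and (4.2) hold with a constant $\Lambda$ that depends only on the data in (H1)–(H3) and on the difference operators. The $K^n$ are multiplication operators, uniformly bounded together with their inverses, and*
$$
\bar R_nK^{n-i}=B^n+O(h),\qquad0\le i\le k.\tag{5.5}
$$

*Proof.* We have $Z^n=\Theta^nE^n$, where
$$
\Theta^n:=R(U_n)\int_0^1J(U_n+tE^n)\,dt .
$$
These operators and their inverses are uniformly bounded, which proves the first claim. Moreover, $\Theta^n=\Theta_n+O(h)$ with $\Theta_n:=R(U_n)J(U_n)$, and $\Theta_n^*\Theta_n=A_0(U_n)$. We multiply (5.2) by $\Theta^n$ and examine the terms on the left.

*The time derivative.* The first component of (5.2) contains no stiff term, and gives $|\tilde\alpha\,\delta e^n|_\infty\le C\tau$ for $n\ge k$. Since $|\delta e^n|_\infty\le Ch$ for $1\le n<k$, the choice of $\rho$ yields $|\delta e^n|_\infty\le C\tau_n$ for $1\le n\le\ell$. Now $J$ depends only on the first component of its argument. Hence $\Theta^n-\Theta^{n-i}=O(\tau_n)$ for $0\le i\le k$, and
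$$
\Theta^n\alpha E^n=\alpha Z^n+O\Big(\tau_n\sum_{i=0}^k|Z^{n-i}|\Big).
$$

*The transport term.* Since $\tau\le h$ and $|E^{n-i}|_\infty\le C_1h$, we have pointwise
$$
E^{n-i}=\Theta_n^{-1}Z^{n-i}+O(h|Z^{n-i}|),\qquad G_j^{n-i}=F_j'(U_n)\Theta_n^{-1}Z^{n-i}+O(h|Z^{n-i}|).
$$
The operators $\hat A_j^n:=\Theta_nF_j'(U_n)\Theta_n^{-1}$ are selfadjoint by (H1), and they are Lipschitz in $x$ and $t_n$ by (H3). Put
$$
L^n:=\frac12\sum_j\big(\hat A_j^nD_j+D_j\hat A_j^n\big).
$$
These operators are skew-adjoint and satisfy (4.1). The norm and commutator bounds for the difference operators give
$$
\Big\|\Theta^n\Big(\sum_jD_jG_j+\mathcal AE\Big)^{n-i}-(L^n+\mathcal A)Z^{n-i}\Big\|\le C\|Z^{n-i}\| .
$$

*The relaxation term.* Since $J$ leaves vectors of the form $(0,z)$ unchanged, (5.1) gives
$$
\Theta^n(0,\beta\sigma^n)=R(U_n)(0,\beta\sigma^n)=(0,\bar R_n\beta\sigma^n)+O\Big(\varepsilon\sum_{i=0}^k|Z^{n-i}|\Big).
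$$
From the form of $g$ we obtain the exact identity
$$
\sigma^n=-S(U^n)y^n-\big(S(U^n)-S(U_n)\big)w_n .
$$
Define
$$
K^n:=\big(S(\bar U_n)+S(U^n)-S(U_n)\big)\bar R_n^{-1}.
$$
Then (5.1) and $w_n=O(\varepsilon)$ imply $\sigma^n=-K^nZ_2^n+O(\varepsilon|Z^n|)$. After multiplication by $\lambda$, all these remainders are $O\big(\tau\sum_i|Z^{n-i}|\big)$. This proves (5.3) and (5.4).

Finally, $K^n=S(\bar U_n)\bar R_n^{-1}+O(h)$. This gives the uniform invertibility of $K^n$ and (5.5). The required properties of $B^n$ follow from Lemma 5.1 and (H3). ∎

### 5.4. Proof of Theorem 1.1

We take $c_0\le1$ from Theorem 4.1, and show by induction that $U^n$ exists and that $|E^n|_\infty\le h$. For $n<k$ this follows from (1.7) if $c_1\le1$. Suppose that it holds for $n<\ell$. Lemma 5.2 provides $U^\ell$ with $|E^\ell|_\infty\le C_1h$, where we may assume $C_1\geq1$. Thus Lemma 5.3 applies.

We first remove the starting errors, in such a way that they are not multiplied by $\lambda$. Let $Y^n:=Z^n$ for $0\le n<k$. For $k\le n\le\ell$, define $Y^n$ by
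$$
Y_1^n=0,\qquad\beta(KY_2)^n=0 .
$$
By the choice of $\rho$ and the bounds on $K^n$ and its inverse, $\|Y^n\|\le C\rho^n\mathcal E$.

The sequence $X:=Z-Y$, extended by zero to negative indices, vanishes for $n<k$. By (5.3) and (5.5), it satisfies (4.3) with
$$
\Delta^n=\sum_{i=0}^k\beta_i(\bar R_nK^{n-i}-B^n)X_2^{n-i}
$$
and with right-hand side $f^n-\alpha Y^n-\tau(L^n+\mathcal A)\gamma Y^n$. The bound on $\Delta^n$ required in (4.3) holds for small $h$. Theorem 4.1 and (5.4) now give
$$
\|X^n\|\le C\mathcal E+C\sum_{i=k}^n\tau_i\|X^i\|,\qquad k\le n\le\ell .
$$
Here $C\tau_n\le1/2$ for small $h$, and $\sum_i\tau_i\le T+Ch$. By the discrete Gronwall inequality, $\|X^\ell\|\le C\mathcal E$. Hence
$$
\|E^\ell\|\le C_2\mathcal E,
$$
with $C_2$ independent of $\ell$ and of $c_1$. If $c_1\le1/C_2$, then (1.7) yields $|E^\ell|_\infty\le C_2h^{-d/2}\mathcal E\le h$. This completes the induction and proves (1.8). The uniqueness statement is contained in Lemma 5.2. ∎

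## 6. Examples

**Example 6.1 (The Jin–Xin system [12]).** Consider
$$
u_t+v_x=0,\qquad v_t+b^2u_x=\frac1\varepsilon\big(m(u)-v\big),
$$
with a smooth nonlinear function $m$ satisfying the subcharacteristic condition $\sup|m'|<b$. The matrix
$$
A_0=\begin{pmatrix}b^2&-m'(u)\\-m'(u)&1\end{pmatrix}
$$
satisfies (H1), and $-(A_0Q'Y,Y)=|Y_2-m'(u)Y_1|^2$. Thus (H2) holds with $\vartheta=0$, and Theorem 1.1 applies to all methods in Table 2.1.

**Example 6.2 (The BGK equation).** Let $d\xi$ be a finite positive measure with bounded support in $\mathbb R^d$, for instance Lebesgue measure on a cube or a quadrature rule. Suppose that $1,\xi_1,\dots,\xi_d,|\xi|^2$ are linearly independent in $\mathcal U:=L^2(d\xi)$. Let $\mathcal U_1$ be their span, and let $\mathcal U_2:=\mathcal U_1^\perp$. The component $u$ of $f=u+v$ then encodes mass, momentum and energy.

The map that sends $\phi\in\mathcal U_1$ to the projection of $e^\phi$ onto $\mathcal U_1$ is the gradient of a function with positive definite Hessian. It is therefore a diffeomorphism onto an open set. For $u$ in this set, let $\mathcal M(u)=e^\phi$ be the Maxwellian with moments $u$; cf. [14]. The equation
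$$
\partial_tf+\xi\cdot\nabla_xf=\frac{S(u)}\varepsilon\big(\mathcal M(u)-f\big),
$$
with a smooth collision frequency $S(u)>0$, has the form (1.1) with $m(u)=\mathcal M(u)-u$. We let $u$ vary in a relatively compact open set of admissible moments, and $v$ in a ball.

Let $A_0$ be multiplication by $1/\mathcal M(u)$. Then (H1) holds, since $F_j'$ is multiplication by $\xi_j$. The operator $Y\mapsto\mathcal M'(u)Y_1$ is a projection with range $\mathcal M(u)\mathcal U_1$ and kernel $\mathcal U_2$, and these two spaces are $A_0$-orthogonal. Hence
$$
-(A_0Q'Y,Y)=S(u)\int\frac{|Y_2-m'(u)Y_1|^2}{\mathcal M(u)}\,d\xi,
$$
and (H2) holds with $\vartheta=0$.

For solutions satisfying (H3), all methods in Table 2.1 thus converge with full order under (1.7), uniformly in the Knudsen number $\varepsilon$. The constants depend on the velocity measure only through the size of its support and the Gram matrix of the collision invariants. They do not depend on the number of quadrature nodes.

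**Remark 6.1 (Scope).** We do not treat unbounded velocity sets, physical boundaries, unresolved initial layers, or nonlinear reconstructions such as WENO. The last condition in (1.7) excludes second-order space discretizations when $d\ge2$. The constant $c_0$ is not computed.

## References

1. G. Akrivis, M. Chen, and F. Yu, *The weighted and shifted seven-step BDF method for parabolic equations*, arXiv:2405.02872.
2. G. Akrivis, M. Chen, and F. Yu, *Implicit and implicit–explicit high-order BDF methods for coupled elliptic–parabolic systems*, arXiv:2601.01742.
3. G. Akrivis, M. Chen, F. Yu, and Z. Zhou, *The energy technique for the six-step BDF method*, SIAM J. Numer. Anal. **59** (2021), 2449–2472.
4. R. E. Caflisch, S. Jin, and G. Russo, *Uniformly accurate schemes for hyperbolic systems with relaxation*, SIAM J. Numer. Anal. **34** (1997), 246–281.
5. G. Dahlquist, *G-stability is equivalent to A-stability*, BIT **18** (1978), 384–401.
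6. E. Deriaz, *Stability conditions for the numerical solution of convection-dominated problems with skew-symmetric discretizations*, SIAM J. Numer. Anal. **50** (2012), 1058–1085.
7. G. Dimarco and L. Pareschi, *Implicit-explicit linear multistep methods for stiff kinetic equations*, SIAM J. Numer. Anal. **55** (2017), 664–690.
8. F. Golse, S. Jin, and C. D. Levermore, *The convergence of numerical transfer schemes in diffusive regimes I: Discrete-ordinate method*, SIAM J. Numer. Anal. **36** (1999), 1333–1369.
9. E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, Berlin, 1996.
10. J. Hu and R. Shu, *On the uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for stiff hyperbolic relaxation systems and kinetic equations*, Math. Comp. **90** (2021), 641–670.
11. J. Hu and R. Shu, *Uniform accuracy of implicit-explicit Runge–Kutta (IMEX-RK) schemes for hyperbolic systems with relaxation*, Math. Comp. **94** (2025).
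12. S. Jin and Z. Xin, *The relaxation schemes for systems of conservation laws in arbitrary space dimensions*, Comm. Pure Appl. Math. **48** (1995), 235–276.
13. Z. Ma, J. Huang, and W.-A. Yong, *Uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for linear hyperbolic relaxation systems*, arXiv preprint, 2023.
14. L. Mieussens, *Discrete velocity model and implicit scheme for the BGK equation of rarefied gas dynamics*, Math. Models Methods Appl. Sci. **10** (2000), 1121–1149.
15. O. Nevanlinna and F. Odeh, *Multiplier techniques for linear multistep methods*, Numer. Funct. Anal. Optim. **3** (1981), 377–423.
16. C. Quan, H. Wang, X. Wang, and C. Xu, *Energy dissipation analysis of implicit-explicit linear multistep methods for gradient flows using general multipliers*, arXiv:2606.22290.
17. W.-A. Yong, *Singular perturbations of first-order hyperbolic systems with stiff source terms*, J. Differential Equations **155** (1999), 89–132.
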